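\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Spinc}{spin$^{c}$ }
\numberwithin{equation}{section}

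\title[Simple type and the fundamental group]{Simple type for Bauer--Furuta invariants\\ and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simple type conjecture, recently proved by He, Li and Wang, concerns the powers of the point class. The part of the Seiberg--Witten invariant defined by loops can be nonzero in any dimension, and it accounts for all Bauer--Furuta invariants of infinite order in positive dimension. We prove a structure theorem for this part: it involves only those first cohomology classes which behave, in every infinite cyclic cover, like the classes of $S^1\times S^3$ summands. In particular, a basic class of dimension $d$ forces the cup product on $H^1$ to have a radical of dimension at least $d$, and forces the fundamental group to be large if $d\geq2$. It follows that the homogeneous type conjecture for Bauer--Furuta invariants holds modulo torsion whenever the fundamental group is not large. We also remove the homological hypothesis from the higher type adjunction inequality of Ozsv\'ath and Szab\'o for $b_2^+\geq2$, and give a constraint on links of $2$-spheres.
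\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a closed, connected, oriented, smooth $4$-manifold with $b_2^+(X)\geq2$. We keep these assumptions on $X$ throughout. The Seiberg--Witten invariant of a \Spinc structure $\fraks$ on $X$ is a linear function
\[
\SW_{X,\fraks}\colon \A(X)=\Z[U]\otimes\Lambda^*\bigl(H_1(X;\Z)/\mathrm{torsion}\bigr)\longrightarrow\Z ,
\]
where $\deg U=2$. It is concentrated in the degree
\[
d(\fraks)=\tfrac14\bigl(c_1(\fraks)^2-2\chi(X)-3\sigma(X)\bigr).
\]
We call $\fraks$ a \textit{basic class of dimension $d(\fraks)$} if this function is nonzero. Which manifolds have basic classes of positive dimension has been asked since the beginning of the theory. Taubes \cite{Taubes} proved the simple type conjecture for symplectic manifolds, and mod $2$ versions were obtained by Kato--Nakamura--Yasui \cite{KNY} and Baraglia \cite{BarSpin}. The conjecture is now a theorem.

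\begin{theo}[He--Li--Wang {\cite[Corollary 1.3]{HLW}}]\label{thm:HLW}
If $k>0$, then $\SW_{X,\fraks}(U^k)=0$ for every $\fraks$.
\end{theo}

Basic classes of positive dimension exist nevertheless. The manifold $K3\#d(S^1\times S^3)$ has one of dimension $d$, detected by the product of $d$ loops. More generally, Ozsv\'ath and Szab\'o \cite[\S2.1]{OS} produced examples by surgery on null-homologous $2$-spheres.

The Bauer--Furuta invariant $\BF(X,\fraks)$ \cite{BF} lifts $\SW_{X,\fraks}$ to stable cohomotopy. It can also be a nonzero torsion element in positive dimension, as it is for $K3\#K3$ \cite{Bauer}. Kato, Kishimoto, Nakamura and Yasui proposed the following form of the simple type conjecture, which allows for all of these examples.

\begin{conj}[{\cite[Conjecture 1.22]{KKNY}}]\label{conj}\
\begin{enumerate}
\item $X$ is of \textit{BF blowup simple type}: if a \Spinc structure on $X\#\overline{\CP}^2$ has nonzero Bauer--Furuta invariant, then its first Chern class takes the value $\pm1$ on the exceptional sphere.
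\item $X$ is of \textit{BF homogeneous type}: all $\fraks$ with $\BF(X,\fraks)\neq0$ have the same $d(\fraks)$.
\end{enumerate}
\end{conj}

Consequences of (1) for the geography of spin manifolds are given in \cite{LQ}. If torsion elements are ignored, then (1) follows from Theorem~\ref{thm:HLW}, and so does (2) when $b_1(X)=0$. What remains of (2) is a question about the invariants defined by loops, whose dimension is a priori bounded only by $b_1(X)$.

In this paper we show that these invariants are strongly restricted by the fundamental group, and we give applications to Conjecture~\ref{conj} and to embedded surfaces.

\subsection{Structure theorem}
For an epimorphism $h\colon\pi_1(X)\to\Z$, let $X_h\to X$ be the corresponding infinite cyclic cover. Its homology $H_1(X_h;\Q)$ is a finitely generated module over $R=\Q[t^{\pm1}]$, the Alexander module of $h$. Let $\rho(h)$ be its rank. Thus $\rho(h)>0$ exactly when the Alexander polynomial of $h$ is zero.

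\begin{defi}\label{def:free}
Let $T_h\subset H_1(X;\Q)$ be the image of the $R$-torsion submodule of $H_1(X_h;\Q)$, and let $T(X)$ be the sum of the $T_h$ over all $h$. A class in $H^1(X;\Q)$ is \textit{free} if it vanishes on $T(X)$. We write $F(X)$ for the space of free classes and $f(X)$ for its dimension.
\end{defi}

These notions depend only on $\pi_1(X)$. The basic example of a free class is the dual of a non-separating $3$-sphere. Our main result is the following.

\begin{theo}\label{thm:main}
For every $\fraks$, the function $\SW_{X,\fraks}$ vanishes on the ideal of $\A(X)\otimes\Q$ generated by $U$ and $T(X)$. Equivalently,
\[
\SW_{X,\fraks}\in\Lambda^{d(\fraks)}F(X).
\]
In particular, every basic class satisfies $d(\fraks)\leq f(X)$.
\end{theo}

The assertion about $U$ is a formal consequence of Theorem~\ref{thm:HLW}. The new assertion is the one about $T(X)$.

Free classes are scarce. Let $\Rad(X)$ be the space of $a\in H^1(X;\Q)$ with $a\cup H^1(X;\Q)=0$. Recall that a group is \textit{large} if some subgroup of finite index maps onto a free group of rank two.

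\begin{cor}\label{cor:group}
Suppose that $X$ has a basic class of dimension $d\geq1$.
\begin{enumerate}
\item $\dim\Rad(X)\geq d$.
\item $\rho(h)\geq d-1$ for every epimorphism $h\colon\pi_1(X)\to\Z$.
\item If $b_1(X)\geq2$, in particular if $d\geq2$, then $\pi_1(X)$ is large.
\end{enumerate}
\end{cor}

For example, every basic class has dimension zero if $\pi_1(X)$ is the fundamental group of a compact K\"ahler manifold (by the hard Lefschetz theorem), or if $\pi_1(X)$ is amenable and $b_1(X)\geq2$. No assumption on the smooth structure is needed.

\begin{rem}\label{rem:sharp}
The bounds are sharp. By Gompf \cite{Gompf}, any finitely presented group is the fundamental group of a symplectic $4$-manifold $Z$ with $b_2^+\geq2$. By \cite{Taubes0} and Proposition~\ref{prop:surgery} below, $X=Z\#d(S^1\times S^3)$ has a basic class of dimension $d$. If $\Rad(Z)=0$, then $f(X)=\dim\Rad(X)=d$. If $Z$ is simply connected, then $\rho(h)=d-1$ for every $h$.

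For a right-angled Artin group, the radical is spanned by the isolated vertices of the graph. So such a group is the fundamental group of some $X$ with a basic class of dimension $d$ if and only if the graph has at least $d$ isolated vertices.

The assumption $b_2^+\geq2$ is necessary. By the wall crossing formula, $T^2\times S^2$ has a nonzero invariant on the product of the two generators of $H_1$ in one chamber, although $f(T^2\times S^2)=0$.
\end{rem}

\subsection{BF homogeneous type modulo torsion}
Theorem~\ref{thm:main} has the following consequence for Conjecture~\ref{conj}.

\begin{theo}\label{thm:BF}\
\begin{enumerate}
\item If $d(\fraks)>f(X)$, then $\BF(X,\fraks)$ has finite order.
\item Suppose that $\pi_1(X)$ is not large, or that $\dim\Rad(X)\leq1$. Then all $\fraks$ for which $\BF(X,\fraks)$ has infinite order have the same $d(\fraks)$, and this number is $0$ or $1$.
\end{enumerate}
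\end{theo}

\begin{rem}
This falls short of Conjecture~\ref{conj} in two respects. We obtain no information on Bauer--Furuta invariants of finite order. Also, when $f(X)\geq2$, we do not know whether basic classes of different dimensions can coexist.
\end{rem}

\subsection{Adjunction inequality and links of $2$-spheres}
For a surface $\Sigma$, let $\A(\Sigma)=\Z[U]\otimes\Lambda^*H_1(\Sigma;\Z)$. Ozsv\'ath and Szab\'o \cite[Theorem 1.3]{OS} proved the inequality \eqref{eq:adj} below for non-torsion classes of non-negative square, assuming that the kernel of $H_1(\Sigma;\R)\to H_1(X;\R)$ contains an isotropic subspace of dimension $k$. Without that assumption they obtained $k$ in place of $2k$, and they showed that the assumption is needed when $b_2^+=1$. For $b_2^+\geq2$ it turns out to be automatic.

\begin{theo}\label{thm:adj}
Let $i\colon\Sigma\to X$ be a smoothly embedded closed connected oriented surface of genus $g\geq1$, with any self-intersection number. Suppose that $\SW_{X,\fraks}(z\cdot i_*b)\neq0$ for some $z\in\A(X)$ and some $b\in\A(\Sigma)$ of degree $k$. Then
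\begin{equation}\label{eq:adj}
|\langle c_1(\fraks),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]+2k\leq 2g-2,
\end{equation}
unless $k=g$ and $|\langle c_1(\fraks),[\Sigma]\rangle|+[\Sigma]\cdot[\Sigma]=0$. The exceptional case does not occur if $[\Sigma]$ is a non-torsion class of non-negative square.
\end{theo}

The exceptional case is realized by an exceptional sphere with $g$ tubes running over $g$ summands $S^1\times S^3$. Taking $k=0$ shows that the adjunction inequality for surfaces of negative square \cite{OSThom} holds for all basic classes, whatever their dimension.

The next application already has content for simply connected manifolds.

\begin{theo}\label{thm:link}
Suppose that $X$ has a basic class. Let $L\subset X$ be a disjoint union of at least two smoothly embedded $2$-spheres, each of which is null-homologous. Then $\pi_1(X\setminus L)$ is large.

In contrast, if $X$ is simply connected and indefinite, then it contains a locally flat link of two null-homologous $2$-spheres with $\pi_1(X\setminus L)\cong\Z^2$.
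\end{theo}

\subsection{Covering formula}
The proof of Theorem~\ref{thm:main} rests on a congruence which turns a pair of loops in $X$ into a power of $U$ in a finite cover.

\begin{theo}\label{thm:cover}
Let $h\colon\pi_1(X)\to\Z$ be an epimorphism and $\delta$ an embedded loop with $h(\delta)=1$. Let $p$ be an odd prime such that $H_1(X;\Z)$ has no $p$-torsion. Let $\pi\colon\tilde X\to X$ be the $p$-fold cyclic cover determined by $h$, and put $\tilde\delta=\pi^{-1}(\delta)$. Suppose that $\tilde\gamma\in H_1(\tilde X;\Z)/\mathrm{torsion}$ is fixed by the deck transformations, and put $\gamma=\pi_*\tilde\gamma$. If $d(\fraks)=2$, then
\[
\SW_{\tilde X,\pi^*\fraks}\bigl(U^{p-1}\tilde\gamma\tilde\delta\bigr)\equiv\pm\,\SW_{X,\fraks}(\gamma\delta)\pmod p .
\]
\end{theo}

Congruences modulo $p$ for Seiberg--Witten invariants under cyclic group actions go back to Fang \cite{Fang}, Ruan--Wang \cite{RW}, Nakamura \cite{Nak1,Nak2} and Szymik \cite{Szymik}, and Baraglia \cite{BarEq} developed a general localization theory. We use the same method. The closest precedent for our strategy is \cite{BarSph}, where Baraglia showed that certain configurations of surfaces would have branched covers of non-simple type. The new point here is that the weight of the deck transformation on the base point line bundle is the holonomy around $\delta$. A single \Spinc structure on $X$ therefore contributes fixed points of all $p$ weights, in equal algebraic numbers.

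\medskip
Section~\ref{sec:cover} recalls what we need about the invariants and contains the proof of Theorem~\ref{thm:cover}. In Section~\ref{sec:free} we study free classes and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:group}. Theorems~\ref{thm:BF}, \ref{thm:adj} and \ref{thm:link} are proved in Section~\ref{sec:app}.

\section{The covering formula}\label{sec:cover}

\subsection{Review of the Seiberg--Witten invariants}\label{subsec:review}
Fix a metric and a \Spinc connection $A_0$. We write a configuration as $(a,\Phi)$, where $a$ is a real $1$-form, the connection on the spinor bundle is $A_0+2\pi i a$, and $\Phi$ is a positive spinor. A gauge transformation $u=e^{2\pi i\varphi}$, with $\varphi\colon X\to\R/\Z$, acts by
\[
u\cdot(a,\Phi)=(a-d\varphi,u\Phi).
\]
We use Sobolev completions in which configurations are continuous. The space $\calC^*$ of configurations with $\Phi\neq0$ is connected. The gauge group $\mathcal G$ acts freely on it, and the quotient $\calB^*=\calB^*(X,\fraks)$ is a Hilbert manifold.

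Up to sign, the cohomology class of $\calB^*$ attached to $U$ is the first Chern class of
\[
\calL=(\calC^*\times\C)/\mathcal G,\qquad u\cdot(a,\Phi,z)=(a-d\varphi,u\Phi,u(x_0)z),
\]
where $x_0$ is a base point. The class attached to a loop $\gamma$ is represented by either of the maps
\[
\mathrm{hol}_\gamma,\ \theta_\gamma\colon\calB^*\to\R/\Z,\qquad
\mathrm{hol}_\gamma[a,\Phi]=\int_\gamma a,\qquad
\theta_\gamma[a,\Phi]=\int_\gamma\mathcal H(a),
\]
where $\mathcal H$ is the harmonic projection. The two maps are homotopic, because their difference lifts to a gauge invariant real function. The map $\theta_\gamma$ depends only on the class of $\gamma$ in $H_1(X;\Z)/\mathrm{torsion}$.

The Seiberg--Witten equations, perturbed by a self-dual $2$-form, define a Fredholm section of index $d(\fraks)$ of a Hilbert bundle over $\calB^*$. A homology orientation orients its determinant line. If there are no reducible solutions, the zero set is compact. The invariant $\SW_{X,\fraks}$ is obtained by evaluating the classes above on the zero set of a small transverse perturbation of the section. See \cite{Brussee} for this description when the section itself is not transverse.

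\begin{prop}[{\cite[Proposition 2.2]{OS}}]\label{prop:surgery}
Let $X$ be obtained from $X'$ by surgery on a null-homologous $2$-sphere, and let $\gamma\subset X$ be the core of the new $S^1\times D^3$. Each \Spinc structure $\fraks'$ on $X'$ determines a unique $\fraks$ on $X$ which agrees with it away from the surgery, and
\[
\SW_{X,\fraks}(z\gamma)=\pm\,\SW_{X',\fraks'}(\bar z)
\]
for homogeneous $z\in\A(X)$, where $\bar z$ is the image of $z$ in $\A(X')$.
\end{prop}

Every triple $(X,\fraks,\gamma)$ in which the embedded loop $\gamma$ is primitive in $H_1(X;\Z)/\mathrm{torsion}$ arises in this way. Indeed, let $X'$ be the result of surgery on $\gamma$. The belt sphere is null-homologous, because some integral $3$-cycle in $X$ has intersection number one with $\gamma$. The restriction of $\fraks$ to $S^1\times S^2$ has zero first Chern class, so it extends over $D^2\times S^2$. Note that $b_2^+(X')=b_2^+(X)$, and that $\pi_1(X')$ is the quotient of $\pi_1(X)$ by the normal closure of $\gamma$.

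\begin{cor}\label{cor:U}
$\SW_{X,\fraks}(Uz)=0$ for every $z\in\A(X)$.
\end{cor}
\begin{proof}
It suffices to treat $U^k\gamma_1\cdots\gamma_r$, where $k\geq1$ and the $\gamma_j$ are distinct members of a basis of $H_1(X;\Z)/\mathrm{torsion}$. Perform surgery on these loops one at a time, and apply Proposition~\ref{prop:surgery} and Theorem~\ref{thm:HLW}.
\end{proof}

\subsection{Localization}
Let $G$ be a cyclic group of odd prime order $p$ with generator $g$, and let $\zeta=e^{2\pi i/p}$. A real representation $V$ of $G$ splits as
\[
V=V^G\oplus\bigoplus_{k=1}^{(p-1)/2}V_k ,
\]
where $V_k$ has a unique complex structure in which $g$ is multiplication by $\zeta^k$. Equivariant linear maps preserve this splitting and are complex linear on each $V_k$. If $V$ is finite-dimensional and oriented, we orient $V^G$ by means of the complex orientations of the $V_k$. We orient the fixed set of an oriented $G$-manifold in the same way.

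The following lemma is a form of the usual fixed point formula.

\begin{lem}\label{lem:loc}
Let $N$ be a finite-dimensional oriented manifold with an orientation-preserving smooth $G$-action. Let $V$ be an oriented representation with Thom class $\tau_V$, and suppose that $\dim N-\dim V=2n>0$. Let $\psi\colon N\to V$ be a smooth equivariant map with compact zero set, and $\calL$ an equivariant complex line bundle on $N$.

Assume that $\psi^G\colon N^G\to V^G$ is a local diffeomorphism at each of its zeros $x$. Let $\varepsilon(x)$ be its local degree at $x$, let $g$ act on $\calL_x$ by $\zeta^{w(x)}$, and put $n_k(x)=\dim_\C(T_xN)_k-\dim_\C V_k$. Then
\[
\int_N c_1(\calL)^n\,\psi^*\tau_V\equiv\sum_x\varepsilon(x)\,w(x)^n\prod_{k=1}^{(p-1)/2}k^{-n_k(x)}\pmod p .
\]
\end{lem}
\begin{proof}
Use Borel cohomology with coefficients in $\Z/p$. Let $v\in H^2(BG)$ be the Euler class of the character $g\mapsto\zeta$. The integrand has an equivariant lift $\alpha$ supported on $\psi^{-1}(0)$. By passing to the double of a compact invariant neighborhood of this set and extending $\alpha$ by zero, we may work on a closed manifold. The localization formula \cite[\S5.3]{AP} gives
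\[
\int_N\alpha=\sum_{P}\int_P\frac{\alpha|_P}{e_G(\nu_P)}\quad\text{in }H^*(BG)[v^{-1}],
\]
where $P$ runs over the components of the fixed set and $\nu_P$ is the normal bundle. The left hand side has degree zero, so it is the ordinary integral modulo $p$.

On $P$, the equivariant class $\psi^*\tau_V$ restricts to
\[
(\psi^G)^*\tau_{V^G}\cdot\prod_k(kv)^{\dim_\C V_k}.
\]
Hence the right hand side is a sum over the zeros of $\psi^G$, in which $x$ contributes
\[
\varepsilon(x)\,(w(x)v)^n\prod_k(kv)^{-n_k(x)}.
\]
Since $\sum_k n_k(x)=n$, the powers of $v$ cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Note that $b_2^+(\tilde X)\geq b_2^+(X)\geq2$ and $d(\pi^*\fraks)=2p$. Choose a metric and a perturbation on $X$ for which there are no reducible solutions and the moduli space $M\subset\calB^*$ is cut out transversely. Then $M$ is a closed oriented surface, and up to sign $\SW_{X,\fraks}(\gamma\delta)$ is the degree of
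\[
\Theta=(\theta_\gamma,\mathrm{hol}_\delta)\colon M\to(\R/\Z)^2 .
\]
By Sard's theorem there are $r,s\in\R$ such that all the points $(r,s+j/p)$, for $0\leq j<p$, are regular values of $\Theta$.

Pull back the metric, the perturbation and $A_0$ to $\tilde X$. The deck group $G$ acts by pullback on $\tilde\calB^*=\calB^*(\tilde X,\pi^*\fraks)$, and the Seiberg--Witten section $\sigma$ on $\tilde\calB^*$ is equivariant. There are no reducible solutions on $\tilde X$. Indeed, the equation for a reducible solution is affine in $a$, so the average of a solution over $G$ would descend to a reducible solution on $X$. Thus $\sigma^{-1}(0)$ is compact.

Choose the base point $x_0$ on $\tilde\delta$. Let $c$ be the lift of $\delta$ which starts at $x_0$. It ends at $gx_0$ for a generator $g$ of $G$, and $\tilde\delta$ is the single loop made of $c,gc,\dots,g^{p-1}c$.

\medskip
\noindent\textit{Step 1: the fixed set.}
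We claim that pullback identifies $\calB^*$ with $(\tilde\calB^*)^G$. Suppose that the class of an irreducible configuration on $\tilde X$ is fixed. Then some lift of $g$ to an automorphism of $\pi^*\fraks$ preserves the configuration. The $p$-th power of this lift is a gauge transformation fixing an irreducible configuration, so it is the identity. The configuration therefore descends to a \Spinc structure $\fraks'$ on $X$ with $\pi^*\fraks'\cong\pi^*\fraks$. By the transfer, $p(\fraks'-\fraks)=0$ in $H^2(X;\Z)$. This group has no $p$-torsion, and hence $\fraks'=\fraks$.

If a gauge transformation $u$ on $\tilde X$ relates two pulled back irreducible configurations, then so does $g^*u$. Thus $g^*u=u$, and $u$ descends to $X$. This proves the claim.

\medskip
\noindent\textit{Step 2: cutting down.}
The maps $\theta_{\tilde\gamma}$ and $\mathrm{hol}_{\tilde\delta}$ are $G$-invariant, the first because the class $\tilde\gamma$ is invariant and the second because the loop $\tilde\delta$ is invariant. On $\calB^*$ they restrict to $\theta_\gamma$ and $p\,\mathrm{hol}_\delta$. Let $\calO\subset\tilde\calB^*$ be the invariant open set on which we can write
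\[
\theta_{\tilde\gamma}=r+\kappa,\qquad \mathrm{hol}_{\tilde\delta}=ps+\lambda\pmod\Z
\]
with $|\kappa|,|\lambda|<1/4$. Then $\kappa$ and $\lambda$ are invariant smooth real functions on $\calO$, and $\sigma'=(\sigma,\kappa,\lambda)$ is an equivariant Fredholm section of index $2p-2$. Its zero set $Q$ is compact. By Step 1,
\begin{equation}\label{eq:fixed}
Q^G=\coprod_{j=0}^{p-1}Q_j,\qquad Q_j=\Theta^{-1}(r,s+j/p).
\end{equation}
At a point of $Q^G$, the $G$-invariant part of the derivative of $\sigma'$ is invertible, because $M$ is regular and the points $(r,s+j/p)$ are regular values.

\medskip
\noindent\textit{Step 3: the action on the base point bundle.}
The point $x_0$ is not fixed by $g$, so we use parallel transport along $c$ to lift the action to $\calL$. Put
\[
\hat g(a,\Phi,z)=\Bigl(g^*a,\ g^*\Phi,\ \exp\Bigl(-2\pi i\int_c a\Bigr)z\Bigr).
\]
For $u=e^{2\pi i\varphi}$ we have $\exp(2\pi i\int_c d\varphi)=u(gx_0)/u(x_0)$. It follows that $\hat g\circ u=(g^*u)\circ\hat g$, so $\hat g$ descends to $\calL$. Its $p$-th power is multiplication by $\exp(-2\pi i\,\mathrm{hol}_{\tilde\delta})$. Therefore
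\[
\exp\bigl(2\pi i(s+\lambda/p)\bigr)\,\hat g
\]
generates an action of $G$ on $\calL|_\calO$.

A point of $Q_j$ is represented by a pulled back configuration with $\lambda=0$ and $\int_c a\equiv s+j/p$ modulo $\Z$. Hence
\begin{equation}\label{eq:weight}
w(x)=-j\qquad\text{for }x\in Q_j .
\end{equation}

\medskip
\noindent\textit{Step 4: finite-dimensional reduction.}
Since $Q$ is compact, there is a finite-dimensional space $V$ of smooth sections of the target bundle of $\sigma'$ which spans the cokernel of the derivative of $\sigma'$ at every point of $Q$. After adding the translates of $V$, we may assume that $V$ is $G$-invariant. A small invariant neighborhood $N$ of $Q\times\{0\}$ in
\[
\{(x,\xi)\in\calO\times V\mid \sigma'(x)=\xi(x)\}
\]
is a finite-dimensional $G$-manifold. The projection $\psi\colon N\to V$ is equivariant and has zero set $Q$. At a point of $Q$, the derivatives of $\psi$ and $\sigma'$ have the same kernel and cokernel.

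An orientation of $V$ and the orientation of the determinant line give an orientation of $N$. It is preserved by $G$, since $p$ is odd and $\tilde\calB^*$ is connected. For a small regular value $\xi$, the manifold $\psi^{-1}(\xi)$ is the zero set of a transverse perturbation of $\sigma'$. Consequently
\begin{equation}\label{eq:integral}
\int_N c_1(\calL)^{p-1}\psi^*\tau_V=\pm\,\SW_{\tilde X,\pi^*\fraks}\bigl(U^{p-1}\tilde\gamma\tilde\delta\bigr).
\end{equation}
By Step 2, Lemma~\ref{lem:loc} applies with $n=p-1$.

\medskip
\noindent\textit{Step 5: the local contributions.}
At a pulled back configuration, the linearization of the equations on $\tilde X$, together with the gauge fixing condition, is a $G$-equivariant elliptic operator. It splits as
\[
\tilde\calD=\calD\oplus\bigoplus_k\calD_k,
\]
where $\calD$ is the corresponding operator on $X$ and each $\calD_k$ is complex linear. Since $G$ acts freely on $\tilde X$, the equivariant index of $\tilde\calD$ is a multiple of the regular representation. Its dimension is $2p$, so each $\calD_k$ has complex index $2$. The equations $\kappa=\lambda=0$ affect only the invariant part. Thus $n_k(x)=2$ for all $k$ and all $x\in Q^G$. By Wilson's theorem,
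\[
\prod_{k=1}^{(p-1)/2}k^{2}\equiv\pm1\pmod p .
\]

The orientation of $\det\tilde\calD$ and the complex orientations of the lines $\det\calD_k$ determine an orientation of $\det\calD$ over the whole space of irreducible configurations on $X$. This space is connected, so the orientation agrees with the one used for $M$ up to one overall sign. Hence, up to a sign independent of $x$ and $j$, the number $\varepsilon(x)$ is the local degree of $\Theta$ at $x\in Q_j$. In particular
\[
\sum_{x\in Q_j}\varepsilon(x)=\pm\,\SW_{X,\fraks}(\gamma\delta),
\]
with the same sign for every $j$.

By Lemma~\ref{lem:loc} and \eqref{eq:fixed}--\eqref{eq:integral}, we conclude that
\[
\SW_{\tilde X,\pi^*\fraks}\bigl(U^{p-1}\tilde\gamma\tilde\delta\bigr)\equiv\pm\,\SW_{X,\fraks}(\gamma\delta)\sum_{j=0}^{p-1}(-j)^{p-1}\pmod p .
\]
The last sum is congruent to $-1$. This proves Theorem~\ref{thm:cover}. \qed

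\section{Free classes and the structure theorem}\label{sec:free}

\subsection{Alexander modules}
In this subsection all coefficients are rational. We regard an epimorphism $h\colon\pi_1(X)\to\Z$ also as a class in $H^1(X)$. Since $X$ is homotopy equivalent to the mapping torus of the deck transformation $t$ of $X_h$, there are Wang sequences \cite{Milnor}
\begin{gather}
H_1(X_h)\xrightarrow{t-1}H_1(X_h)\longrightarrow H_1(X)\xrightarrow{\ h\ }\Q\longrightarrow0,\label{eq:wang1}\\
H^1(X_h)\xrightarrow{t^*-1}H^1(X_h)\xrightarrow{\ \partial\ }H^2(X).\label{eq:wang2}
\end{gather}
If $\hat a$ is the pullback of $a\in H^1(X)$ to $X_h$, then $\partial\hat a=\pm h\cup a$.

\begin{lem}\label{lem:alex}
Let $T_h^\perp\subset H^1(X)$ be the annihilator of $T_h$.
\begin{enumerate}
\item $h\in T_h^\perp$ and $\dim T_h^\perp=\rho(h)+1$.
\item $h\cup a=0$ for every $a\in T_h^\perp$.
\end{enumerate}
\end{lem}
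\begin{proof}
Since $R$ is a principal ideal domain, we can write $H_1(X_h)=R^{\rho(h)}\oplus B$, where $B$ is the torsion submodule. By \eqref{eq:wang1}, the kernel of $h$ on $H_1(X)$ is
\[
\Q^{\rho(h)}\oplus B/(t-1)B,
\]
and the second summand is $T_h$. This proves (1).

Let $a\in T_h^\perp$. The functional $\hat a$ on $H_1(X_h)$ is $t$-invariant and vanishes on $B$. Hence there is an $R$-linear map $\phi\colon H_1(X_h)\to R$ with $\phi(x)|_{t=1}=\hat a(x)$. Define $\beta\in H^1(X_h)$ by
\[
\beta(x)=\frac{d}{dt}\phi(x)\Big|_{t=1}.
\]
Then $\beta(tx)-\beta(x)=\hat a(x)$. Thus $\hat a$ lies in the image of $t^*-1$, and (2) follows from \eqref{eq:wang2}.
\end{proof}

We use the following theorem of Howie \cite{Howie}; see also \cite{Button}. If a finitely presented group has an epimorphism onto $\Z$ whose Alexander polynomial is zero, then the group is large.

\begin{prop}\label{prop:free}\
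\begin{enumerate}
\item $F(X)\subset\Rad(X)$.
\item $f(X)\leq\rho(h)+1$ for every $h$.
\item If $f(X)\geq1$ and $b_1(X)\geq2$, then $\pi_1(X)$ is large.
\end{enumerate}
\end{prop}
\begin{proof}
We have $F(X)\subset T_h^\perp$ for every $h$, and the classes $h$ span $H^1(X)$. So (1) and (2) follow from Lemma~\ref{lem:alex}. For (3), take a nonzero $a\in F(X)$ and an epimorphism $h$ which is not proportional to $a$. Then $T_h^\perp$ contains both $a$ and $h$. Hence $\rho(h)\geq1$, and Howie's theorem applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first treat dimension two.

\begin{prop}\label{prop:two}
Let $h\colon\pi_1(X)\to\Z$ be an epimorphism, $\delta$ an embedded loop with $h(\delta)=1$, and $\gamma\in T_h$. Then $\SW_{X,\fraks}(\gamma\delta)=0$ for every $\fraks$.
\end{prop}
\begin{proof}
We may assume that $d(\fraks)=2$. After multiplying $\gamma$ by a positive integer, we may also assume that $\gamma$ is the image of a class $\hat\gamma\in H_1(X_h;\Z)$ such that $q(t)\hat\gamma=0$ in $H_1(X_h;\Q)$ for some nonzero polynomial $q$.

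Let $p>\deg q+1$ be an odd prime such that $H_1(X;\Z)$ has no $p$-torsion. Let $\tilde X=X_h/\langle t^p\rangle$, and let $\tilde\gamma$ be the image of $\hat\gamma$ in $H_1(\tilde X;\Z)/\mathrm{torsion}$. Then $\pi_*\tilde\gamma=\gamma$. Over $\Q$, the class $\tilde\gamma$ is annihilated by both $q(t)$ and $t^p-1$. The polynomial $1+t+\dots+t^{p-1}$ is irreducible and has degree greater than $\deg q$, so it is prime to $q$. Therefore $(t-1)\tilde\gamma=0$.

By Theorem~\ref{thm:cover}, and by Corollary~\ref{cor:U} applied to $\tilde X$, the integer $\SW_{X,\fraks}(\gamma\delta)$ is divisible by $p$. This holds for all large primes, so the integer is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:U}, it suffices to show that $\SW_{X,\fraks}$ vanishes on $\gamma\cdot\Lambda^*H_1(X;\Q)$ for every $h$ and every nonzero $\gamma\in T_h$. We may rescale $\gamma$ to a primitive element of $H_1(X;\Z)/\mathrm{torsion}$. Since $h(\gamma)=0$, this lattice has a basis
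\[
\delta,\ \gamma,\ \gamma_1,\dots,\gamma_m\qquad\text{with}\quad h(\delta)=1,\quad h(\gamma_j)=0 .
\]
We must consider the monomials $\gamma\delta\gamma_I$ and $\gamma\gamma_I$, where $\gamma_I$ is the product of the $\gamma_j$ with $j\in I\subset\{1,\dots,m\}$.

The Alexander module is the first homology of the kernel of $h$. Hence the spaces $T_h$ are natural: a homomorphism $\pi_1(X)\to\pi_1(X')$ which pulls back an epimorphism $h'$ to $h$ induces an $R$-linear map of Alexander modules, and so carries $T_h$ into $T_{h'}$.

Consider $\gamma\delta\gamma_I$. Let $X'$ be obtained by surgery on disjoint loops representing the $\gamma_j$ with $j\in I$. Then $h$ descends to an epimorphism $h'$ on $\pi_1(X')$, and the image $\bar\gamma$ of $\gamma$ lies in $T_{h'}$. By Propositions~\ref{prop:surgery} and \ref{prop:two},
\[
\SW_{X,\fraks}(\gamma\delta\gamma_I)=\pm\,\SW_{X',\fraks'}(\bar\gamma\bar\delta)=0 .
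\]

Next consider $\gamma\gamma_I$. Let $X''=X\#(S^1\times S^3)$, let $\delta_0$ be the new generating loop, and extend $h$ to $h''$ by $h''(\delta_0)=1$. Then $\gamma\in T_{h''}$. Since $X''$ is obtained from $X$ by surgery on an unknotted $2$-sphere, Proposition~\ref{prop:surgery} gives
\[
\SW_{X,\fraks}(\gamma\gamma_I)=\pm\,\SW_{X'',\fraks''}(\gamma\delta_0\gamma_I).
\]
The right hand side vanishes by the previous case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Theorem~\ref{thm:main} gives $d\leq f(X)\leq b_1(X)$. Now apply Proposition~\ref{prop:free}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:BF}}
The following comparison is standard. We include the argument because $b_1(X)$ is arbitrary.

\begin{lem}\label{lem:torsion}
If the function $\SW_{X,\fraks}$ is zero, then $\BF(X,\fraks)$ has finite order.
\end{lem}
\begin{proof}
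The invariant is represented by an $S^1$-map $\Psi\colon TE\to S^W$, where $TE$ is the Thom space of a bundle $E=E_\C\oplus E_\R$ over the Picard torus and $W$ is a representation \cite{BF}. The map $\Psi$ sends the fixed set into the compactification of a linear subspace of codimension $b_2^+(X)$ in $W^{S^1}$. Choose $\eta\in W^{S^1}$ outside this subspace. Collapsing the complement of a small ball about $\eta$ shows that $\BF(X,\fraks)$ is the image of an element $\Psi_0$ of the group of stable $S^1$-maps
\[
TE/(TE)^{S^1}\longrightarrow S^W .
\]

The source is a finite $S^1$-complex which is free away from the base point. By induction over its cells and the finiteness of the positive stable stems, the Hurewicz map from this group to Borel cohomology is a rational isomorphism. The Hurewicz image of $\Psi_0$ is Poincar\'e dual to the class of $\Psi^{-1}(\eta)/S^1$, made transverse, in the manifold $(E\setminus E^{S^1})/S^1$. This manifold is homotopy equivalent to the projective bundle of $E_\C$. Its cohomology is generated by $U$ and the cohomology of the Picard torus, and the pairings of these classes with $\Psi^{-1}(\eta)/S^1$ are the values of $\SW_{X,\fraks}$ \cite{BF,BK}. If they all vanish, then $\Psi_0$ has finite order, and so does $\BF(X,\fraks)$.
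\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BF}]
Part (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:torsion}. Under either assumption of (2), Proposition~\ref{prop:free} gives $f(X)\leq1$. Thus an invariant of infinite order has $d(\fraks)\in\{0,1\}$. The parity of $d(\fraks)$ is that of $1+b_1(X)+b_2^+(X)$, so only one of these values can occur.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adj}}
We recall two results of Ozsv\'ath and Szab\'o.

\begin{theo}[{\cite[Theorems 1.3 and 1.7]{OS}}]\label{thm:OS}
Let $i\colon\Sigma\to X$ be an embedded surface of genus $g\geq1$. Suppose that $H_1(\Sigma;\Z)$ has a symplectic basis $\{A_j,B_j\}$ with $i_*A_j=0$ in $H_1(X;\R)$ for $j\leq\ell$. Let $b\in\A(\Sigma)$ have degree $k\leq\ell$.
\begin{enumerate}
\item If $[\Sigma]$ is a non-torsion class of non-negative square and $\SW_{X,\fraks}(z\cdot i_*b)\neq0$ for some $z$, then \eqref{eq:adj} holds.
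\item Put $m=-\langle c_1(\fraks),[\Sigma]\rangle+[\Sigma]\cdot[\Sigma]$. If $m\geq0$ and $m+2k>2g-2$, then there is $b'\in\A(\Sigma)$ such that
\[
\SW_{X,\fraks}(z\cdot i_*b)=\SW_{X,\fraks-\mathrm{PD}[\Sigma]}(z\cdot i_*b')\qquad\text{for all }z\in\A(X).
\]
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
Let $\ell$ be the dimension of $i^*F(X)\subset H^1(\Sigma;\Q)$. By Proposition~\ref{prop:free}(1), this subspace is orthogonal to all of $i^*H^1(X;\Q)$ for the cup product on $\Sigma$. Its Poincar\'e dual is therefore an isotropic subspace of $H_1(\Sigma;\Q)$ contained in the kernel of $i_*$. Hence $\ell\leq g$, and a symplectic basis as in Theorem~\ref{thm:OS} exists.

The image of $H_1(\Sigma;\Q)$ in $H_1(X;\Q)/T(X)$ has dimension $\ell$. By Theorem~\ref{thm:main}, for every \Spinc structure $\mathfrak t$ and every homogeneous $e\in\A(\Sigma)$,
\begin{equation}\label{eq:deg}
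\SW_{X,\mathfrak t}(z\cdot i_*e)\neq0\quad\Longrightarrow\quad\deg e\leq\ell .
\end{equation}
In particular $k\leq\ell$, so Theorem~\ref{thm:OS} applies to $b$. Part (1) of that theorem gives \eqref{eq:adj} for non-torsion classes of non-negative square, and this rules out the exceptional case for them.

In general, we may assume that $z$ is homogeneous, and we orient $\Sigma$ so that $\langle c_1(\fraks),[\Sigma]\rangle\leq0$. Suppose that \eqref{eq:adj} fails. The number $m$ is even, so $m+2k\geq2g$. Since $k\leq g$, we have $m\geq0$, and Theorem~\ref{thm:OS}(2) applies. As $d(\fraks-\mathrm{PD}[\Sigma])=d(\fraks)+m$, only the component of $b'$ of degree $k+m$ contributes. By \eqref{eq:deg}, $k+m\leq\ell\leq g$. Thus
\[
2g\leq m+2k\leq 2g-m ,
\]
which forces $m=0$ and $k=g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:link}}
Let $L=S_1\cup\dots\cup S_m$, and let $X_L$ be the result of surgery on all the components. Then $\pi_1(X_L)\cong\pi_1(X\setminus L)$. For any sublink $L'$, excision gives $H_3(X,X\setminus L')\cong H_1(L')=0$, so the map $H_2(X\setminus L')\to H_2(X)$ is injective. Each component therefore remains null-homologous after surgery on the preceding ones. By Proposition~\ref{prop:surgery}, applied $m$ times, $X_L$ has a basic class of dimension at least $m\geq2$. Its fundamental group is large by Corollary~\ref{cor:group}.

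For the second assertion, perform surgery on two disjoint loops in $T^2\times S^2$ which generate the fundamental group. The result is simply connected and has the intersection form of $S^2\times S^2$, so it is homeomorphic to $S^2\times S^2$ by Freedman's theorem \cite{Freedman}. The two belt spheres are null-homologous, and their complement has fundamental group $\Z^2$.

If $X$ is simply connected and indefinite, then its intersection form has rank at least three and hence has a hyperbolic summand. By \cite{Freedman} again, $X$ is homeomorphic to $X_0\#(S^2\times S^2)$ for a simply connected topological manifold $X_0$. The link just constructed in the second summand is the required one. \qed

\end{document}
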